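\documentclass{article}

\title{A short proof of effective bounds for the adelic Galois image of an elliptic curve over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fheight}{\operatorname{h}_\mathcal{F}}

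\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication, with stable Faltings height $h$, and let $N$ be the product of its primes of bad reduction. Furio bounded the index of the adelic Galois image of $E$ explicitly, by $10^{21}(h+40)^{4.42}$, by $h^{3+o(1)}$, and by roughly $N^{3\omega(N)}$. We give a short proof of these three bounds. The main steps are the computation of one ramification jump and an estimate for one determinant of theta values at torsion points. The proof gives the stronger bounds $10^{21}(h+16)^{11/3}$, $h^{2+o(1)}$ and $N^{2+o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. The Galois action on the torsion points of $E$ is recorded by the adelic representation
\[
\rho_E=\prod_p\rho_{E,p^\infty}\colon \Gal(\overline{\Q}/\Q)\longrightarrow \prod_p\GL_2(\Z_p)=\GL_2(\widehat{\Z}).
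\]
We assume throughout that $E$ has no complex multiplication over $\overline{\Q}$. By Serre's open image theorem \cite{serre72}, the index
\[
\Ind(E):=[\GL_2(\widehat{\Z}):\operatorname{Im}\rho_E]
\]
is then finite. It is not known to be bounded independently of $E$, so one looks for bounds in terms of invariants of the curve. We write $h=\Fheight(E)$ for the stable Faltings height, normalised as in \cite{deligne}, $N$ for the product of the primes of bad reduction, and $\omega(N)$ for their number.

Zywina \cite{zywina11} gave bounds in terms of the height and of $N$, with unspecified constants. Lombardo \cite{lombardo} gave an explicit bound over any number field, polynomial in the height and of very large degree. Over $\Q$, these were improved as follows in \cite{furio}.

\begin{theorem}[Furio]\label{thm:furio}
For every non-CM elliptic curve $E/\Q$:
\begin{enumerate}
\item $\Ind(E)<10^{21}(h+40)^{4.42}$;
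\item $\Ind(E)<h^{3+O(1/\log\log h)}$ as $h\to\infty$, with an explicit constant;
\item $\Ind(E)<2488320\left(51N(1+\log\log N)^{1/2}\right)^{3\omega(N)}$.
\end{enumerate}
\end{theorem}

Bisatt, Furio and Lombardo \cite{bfl} later used $p$-adic Hodge theory to exclude a group of level $p^2$ left open in \cite{furio}, which lowers the exponent $3$ in part 2 to $2$. The purpose of this article is to give a short proof of Theorem \ref{thm:furio}. We deduce it from the following bounds.

\begin{theorem}\label{thm:main}
For every non-CM elliptic curve $E/\Q$:
\begin{enumerate}
\item $\Ind(E)<10^{21}(h+16)^{11/3}$;
\item $\Ind(E)<4\cdot10^{17}\,h^{2+9/\log\log h}$ if $h\ge10^4$;
\item $\Ind(E)<7\cdot10^{16}\cdot27^{\omega(N)}N^2$, and $\Ind(E)<2.4\cdot10^{14}N^2$ if $N\ge5$ is prime.
\end{enumerate}
\end{theorem}

As in \cite{zywina11,furio}, we compare $\Ind(E)$ with a level $\Lambda$ at which the image normalises a non-split Cartan subgroup, and then bound $\Lambda$. There are four steps.
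\begin{itemize}
\item We bound the $p$-adic indices without classifying the images. One commutator computation (Proposition \ref{prop:group}) reduces this to a local statement at level $p^2$. That statement follows from local class field theory, because the relevant ramification jump corresponds to the units congruent to $1$ modulo $p$ (Proposition \ref{prop:ram}).
\item We prove $\Lambda\le40\cdot2^{\omega(\Lambda)}(h+2\log\Lambda)$ by evaluating theta functions on a finite subgroup of $E\times E$ (Theorem \ref{thm:eff}). The argument uses no derivatives, no period theorem and no isogeny estimate. The corresponding constant in \cite{furio} is $1454$, and this gain lets us use crude estimates elsewhere.
\item We bound the entanglement by comparing orders of Sylow subgroups (Theorem \ref{thm:index}).
\item We show that $\Lambda$ divides a single non-zero coefficient $a_n(E)$ with $n\le N^{2+o(1)}$ (Proposition \ref{prop:cond}).
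\end{itemize}
We do not distinguish between integral and non-integral $j$-invariants, or between curves with and without a large non-surjective prime. We also do not need the results on integral points of modular curves, the theorems of Lemos, or the theorem on proper subgroups of $C_{ns}^+(p)$ for large $p$, all of which enter \cite{furio}. No theorem or lemma of \cite{furio} or \cite{bfl} is used.

\subsection{Relation to earlier work}

The filtration of Section \ref{sec:group} and its decomposition under a Cartan subgroup were applied to this problem by Zywina \cite{zywina11}. Lemmas \ref{lem:ord} and \ref{lem:val} are standard; compare \cite{serre72,smith,furio}. For $p>7$ and non-split Cartan image, the inclusion in Proposition \ref{prop:ram} is essentially the local theorem of \cite{bfl}, and our contribution is the short proof. See \cite{studnia} for related local results.

The subgroup $\Gamma$ of Section \ref{sec:eff} goes back to Masser and W\"ustholz \cite{mw}. The period $(1,\tau)$ and the unbalanced polarisation come from \cite{gr,lefourn}, and the fact that $\Gamma$ meets elliptic subgroups trivially is used in \cite{furio}. We combine these with Bost's slope method \cite{bostbourbaki}, interpolation determinants in the style of Laurent \cite{laurent}, and an easy zero estimate of Philippon's type \cite{philippon}.

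The use of inertia at $p$ against entanglement is taken from \cite{furio}. The congruences for $a_\ell(E)$ are due to Serre \cite{serre81}, and Kraus \cite{kraus} combined them with modularity. Cojocaru \cite{cojocaru} stated a polynomial bound for the product of the non-surjective primes, whose proof is questioned in \cite[Remark 3.4]{zywina11}. The papers \cite{zywina11,furio} treat one quadratic twist at a time, while we average over all of them.

\paragraph{Cited preprints and computations}
We perform no machine computation. Like \cite{furio}, however, we rely for small primes on the classification in \cite{rszb} and on computations of Zywina, which appear in preprints. What we use is stated in Theorems \ref{thm:rszb} and \ref{thm:zywina}. The latter concerns finitely many groups and $j$-invariants, so it affects only the numerical constants.

\section{Preliminaries}

We write $G=\operatorname{Im}\rho_E$, $G_p$ for its projection to $\GL_2(\Z_p)$, and $G(m)$ for its reduction modulo $m$. Commutator subgroups are always taken closed.

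\subsection{Cartan primes}

Let $p$ be odd, and let $\cO\subset M_2(\Z_p)$ be a copy of the ring of integers of the unramified quadratic extension of $\Q_p$, with conjugation $x\mapsto\bar x$. Then
\[
M_2(\Z_p)=\cO\oplus\cO J,\qquad\text{where } J^2=1 \text{ and } Jx=\bar xJ \text{ for } x\in\cO.
\]
The normaliser of $\cO/p^n$ in $\GL_2(\Z/p^n\Z)$ is the reduction of $\cO^\times\cup\cO^\times J$, and is denoted by $C_{ns}^+(p^n)$. Elements of $\cO J$ have trace zero and scalar square. We write $\ft$ for the field $\cO/p$ and $\ft_0$ for its line of elements of trace zero. Thus $\mathfrak{sl}_2(\F_p)=\ft_0\oplus\ft J$.

\begin{definition}
Put $\nu_3=3$, $\nu_5=\nu_7=2$, and $\nu_p=1$ for $p\ge11$. Let $\cC$ be the set of odd primes $p$ such that $G(p^{\nu_p})\subseteq C_{ns}^+(p^{\nu_p})$ for some choice of $\cO$. For $p\in\cC$, let $n_p$ be the largest $n$ such that $G(p^n)\subseteq C_{ns}^+(p^n)$ for some $\cO$, and fix such a ring $\cO=\cO_p$. For $p\notin\cC$ put $n_p=0$. Set
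\[
\Lambda=\prod_{p\in\cC}p^{n_p},\qquad r=|\cC|.
\]
\end{definition}

These numbers are finite because $G$ is open. For $p\in\cC$, let $\varepsilon_p$ be the quadratic character of $\Gal(\overline{\Q}/\Q)$ whose kernel acts on $E[p^{n_p}]$ through $\cO_p^\times$. Complex conjugation has eigenvalues $1$ and $-1$, so it does not lie in the field $\ft$. Hence $\varepsilon_p$ is odd.

\subsection{Known images}

\begin{theorem}[Rouse--Sutherland--Zureick-Brown]\label{thm:rszb}
Suppose that $j(E)$ is not one of the $20$ exceptional values in \cite[Table 1]{rszb}. For every prime $p$, one of the following holds:
\begin{enumerate}
\item $G_p=\GL_2(\Z_p)$;
\item $p\in\{2,3,5,7,13\}$ and the modular curve of $G_p$ has infinitely many rational points;
\item $p\in\cC$;
\item $p=7$, the group $G(7)$ is the normaliser of a split or non-split Cartan subgroup, and every $1+7X\in G_7$ has $X\bmod7\in\F_7\oplus V$. Here $V\subset M_2(\F_7)$ is the plane orthogonal to the Cartan subgroup for the trace form.
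\end{enumerate}
Moreover, if $E$ has a rational $3$-isogeny, then $\pm G_3$ has index at most $36$ in $\GL_2(\Z_3)$.
\end{theorem}

This is \cite[Theorem 1.1.6 and Corollary 1.3.1]{rszb}, with the list of primes in case 2 taken from \cite{sz}. Case 4 describes the groups \texttt{49.147.9.1} and \texttt{49.196.9.1}; see also \cite[\S2]{azb}. There $G(7)$ is the full normaliser by \cite[Theorem 1.5]{zywina15}.

\begin{theorem}[Zywina]\label{thm:zywina}
\leavevmode
\begin{enumerate}
\item If the modular curve of $G_p$ has infinitely many rational points, then $[\SL_2(\Z_p):[G_p,G_p]]$ divides $2^9\cdot3^4\cdot5^2\cdot7\cdot11$.
\item If $j(E)$ is one of the $20$ exceptional values, or if $E$ has conductor at most $500000$, then $\Ind(E)\le2736$.
\end{enumerate}
\end{theorem}

Part 1 is the computation of commutator indices in \cite[\S\S4--5]{zywinaindex}, applied to $\Z_p^\times G_p$, which has the same commutator subgroup as $G_p$. The number in the statement is the least common multiple of the set $\mathcal{I}$ of that paper. Part 2 comes from the computations of \cite{zywina22}.

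\subsection{Heights}

Write $E(\C)=\C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, and put $y=\operatorname{Im}\tau$. Then $y\ge\frac{\sqrt3}{2}|\tau|$ and $1\le|\tau|<y+0.14$.

\begin{lemma}\label{lem:tau}
We have $h>-1$ and $|\tau|<2h+5$.
\end{lemma}

\begin{proof}
With $q=e^{2\pi i\tau}$, the classical formula for the stable height is
\[
12h=\log(\text{denominator of }j(E))-\log\Big|(4\pi y)^6q\prod_{n\ge1}(1-q^n)^{24}\Big|.
\]
Since $|q|<0.0044$, we get $2h\ge\frac{\pi}{3}y-\log(4\pi y)-0.02$. For $c>0$, the minimum of $cy-\log(4\pi y)$ is $1-\log(4\pi/c)$. Taking $c=\frac\pi3$ gives $2h>-1.51$, and taking $c=\frac\pi3-1$ gives $2h>y-4.7$.
\end{proof}

Let $A$ be an abelian variety of dimension $g$ with a symmetric ample line bundle $\cL$. Put $d=h^0(A,\cL)$ and let $x_1,\dots,x_d$ be torsion points, everything being defined over a number field $F$. For $\sigma\colon F\hookrightarrow\C$, give $\cL_\sigma$ a metric with translation-invariant curvature. Give $H^0(A_\sigma,\cL_\sigma)$ the $L^2$ norm for the Haar probability measure, choose an orthonormal basis $s_1,\dots,s_d$, and put
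\[
\delta_\sigma=\big\|\det\big(s_i(\sigma x_k)\big)_{i,k}\big\|.
\]
This number depends neither on the basis nor on the scaling of the metric.

\begin{theorem}[Bost]\label{thm:bost}
If no non-zero section of $\cL$ vanishes at all the $x_k$, then
\[
\frac1{[F:\Q]}\sum_\sigma\log\delta_\sigma\ \ge\ d\left(-\frac12\Fheight(A)+\frac14\log\frac{d}{(2\pi)^g}\right).
\]
\end{theorem}

\begin{proof}
We may enlarge $F$. By \cite[Theorem 4.10]{bost}, also stated in \cite[\S3]{pazuki}, there is then a Moret-Bailly model of $(A,\cL)$ over $\cO_F$ with the following properties. Each $x_k$ extends to a section, along which $\cL$ has normalised Arakelov degree equal to the N\'eron--Tate height of $x_k$, namely $0$. The module of global sections of $\cL$ has normalised degree equal to the right-hand side above. The determinant of evaluation at the $x_k$ is a non-zero integral map of hermitian line bundles with norms $\delta_\sigma$, so the inequality is the product formula.
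\end{proof}

\section{Group theory and the Cartan level}\label{sec:group}

For an open subgroup $H\subseteq\GL_2(\Z_p)$, let $s(H)$ be the largest power of $p$ dividing $[\SL_2(\Z_p):[H,H]]$. Suppose that $p$ is odd, and for $k\ge1$ put
\[
\fg_k=\{X\bmod p: 1+p^kX\in H\},\qquad \fs_k=\{X\bmod p:1+p^kX\in[H,H]\}.
\]
These subspaces of $M_2(\F_p)$ are stable under conjugation by $H$. Taking $p$-th powers gives $\fs_k\subseteq\fs_{k+1}$, and taking commutators gives $[\fs_k,\fs_l]\subseteq\fs_{k+l}$. Since $|\SL_2(\F_p)|=p(p^2-1)$, we have
\begin{equation}\label{eq:filtration}
s(H)\le p\prod_{k\ge1}[\mathfrak{sl}_2(\F_p):\fs_k].
\end{equation}

\begin{proposition}\label{prop:group}
Suppose that $H(p)\subseteq C_{ns}^+(p)$, that $\ft_0\subseteq\fs_m$, and that some $\gamma\in H$ reduces to a non-scalar element of $\ft$. Then, for the ring $\cO=\Z_p[\gamma]$, there is $n\ge1$ such that
\[
H(p^n)\subseteq C_{ns}^+(p^n)\qquad\text{and}\qquad s(H)\le p^{2n+2m-2}.
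\]
If $\gamma^2$ is also non-scalar modulo $p$, then $s(H)\le p^{2n+m-2}$.
\end{proposition}

\begin{proof}
Let $H^0\lhd H$ consist of the elements that reduce into $\ft$. Write each $g\in H^0$ as $x+zJ$ with $x\in\cO^\times$ and $z\in p\cO$. Let $n$ be the least valuation of such a $z$, which is finite because $H$ is open. Then $H^0(p^n)$ lies in $\cO/p^n$, and spans it because it contains $1$ and $\gamma$. So $H(p^n)$ normalises $\cO/p^n$.

For an element $g$ attaining the minimum, we have
\[
\gamma g\gamma^{-1}g^{-1}=1+(\gamma/\bar\gamma-1)\,zJg^{-1}.
\]
As $\gamma/\bar\gamma-1$ is a unit, $\fs_n$ contains a non-zero $Y\in\ft J$. For non-zero $X\in\ft_0$, the bracket $[X,Y]=2XY$ is independent of $Y$. Hence $\ft J\subseteq\fs_{n+m}$, and \eqref{eq:filtration} gives
\[
s(H)\le p\cdot p^{m-1}\cdot p^{2(n-1)}\cdot p^m.
\]
If $\gamma^2$ is non-scalar modulo $p$, then $\gamma/\bar\gamma\bmod p$ has norm $1$ and is not $\pm1$, so it is not in $\F_p$. In this case $Y$ and $\gamma Y\gamma^{-1}=(\gamma/\bar\gamma)Y$ span $\ft J$. Thus $\ft J\subseteq\fs_n$, and the last factor $p^m$ disappears.
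\end{proof}

\section{Local properties at $p$}

In this section $p$ is odd, $I$ is an inertia group at $p$, the valuation is normalised by $v(p)=1$, and $\fg_1$ refers to $H=G_p$.

\begin{lemma}\label{lem:ord}
Suppose that $E$ is not potentially supersingular at $p$. Then $p\notin\cC$. If $p\nmid|G(p)|$, then $\fg_1$ contains a matrix with eigenvalues $1$ and $0$.
\end{lemma}

\begin{proof}
For both assertions we may assume $p\nmid|G(p)|$. The group $I$ acts on $T_pE$ through $\left(\begin{smallmatrix}\chi\phi&*\\0&\phi^{-1}\end{smallmatrix}\right)$, where $\chi$ is the cyclotomic character. The character $\phi$ factors through the automorphism group of $\mathbb{G}_m$ or of an ordinary elliptic curve over $\overline{\F}_p$. So $\phi$ has order prime to $p$, and $\phi^2$ has order at most $3$.

Wild inertia therefore contains an element with diagonal $(1+p,1)$. It is trivial modulo $p$, and gives the required matrix. This matrix lies in no field $\ft$, so $G(p^2)\not\subseteq C_{ns}^+(p^2)$.

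An element of $C_{ns}^+(p)$ with eigenvalues in $\F_p$ is scalar or has trace zero. So if $G(p)\subseteq C_{ns}^+(p)$, then $\chi\phi^2\equiv\pm1\pmod p$ on $I$. This gives $\chi^6\equiv1$, hence $p\le7$ and $\nu_p\ge2$. Therefore $p\notin\cC$.
\end{proof}

For the rest of the section, $E$ is potentially supersingular at $p$. Let $L$ be the minimal extension of $\Q_p^{nr}$ over which $E$ has good reduction, and let $e=e_p$ be its degree. Then $e\mid12$, and $e\le6$ if $p\ge5$ \cite[\S5.6]{serre72}. We identify the points of $E[p^\infty]$ with their parameters in the formal group of a good model. Let $\lambda$ be the least valuation of a point of $E[p]$.

\begin{lemma}\label{lem:val}
\leavevmode
\begin{enumerate}
\item Either all non-zero points of $E[p]$ have valuation $1/(p^2-1)$, or $p$ divides the denominator of $\lambda$.
\item If $v([p^k]t)=\lambda$, then $v(t)=\lambda/p^{2k}$.
\end{enumerate}
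\end{lemma}

\begin{proof}
The Newton polygon of $[p]$ joins $(1,1)$ to $(p^2,0)$, with at most one further vertex $(p,\mu)$ \cite[\S1.10]{serre72}. Without this vertex we are in the first case. Otherwise $\lambda=\mu/(p^2-p)$, with $\mu\in\frac1e\Z$ and $0<\mu<p/(p+1)$. The only such fractions in $(0,1)$ with numerator divisible by $p$ are $\frac34$ for $p=3$ and $\frac56$ for $p=5$. Both equal $p/(p+1)$, so they are excluded. This proves part 1.

By Weierstrass preparation, $v([p]t)=\sum_{u\in E[p]}v(t-u)$. This sum is at least $p^2\lambda$ if $v(t)\ge\lambda$, and equals $p^2v(t)$ otherwise. Part 2 follows by induction.
\end{proof}

\begin{proposition}\label{prop:ram}
Suppose that $p\ge5$ and $p\nmid|G(p)|$. Let $\gamma$ generate the image of $I$ in $G(p)$, which is tame and hence cyclic. Then $\gamma$ is non-scalar,
\[
\F_p[\gamma]\subseteq\fg_1,\qquad\text{and}\qquad[L(E[p]):L]=(p^2-1)/e.
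\]
If $p\ge7$, then $\gamma^2$ is non-scalar.
\end{proposition}

\begin{proof}
The element $\gamma$ is non-scalar because $\det\gamma$ generates $\F_p^\times$. We have $L=\Q_p^{nr}(p^{1/e})$, so the good model can be taken over $\Q_p(p^{1/e})$. Let $K$ be the maximal unramified subfield of $F'=\Q_p(\mu_e,p^{1/e},E[p^2])$, and put $F=K(p^{1/e},E[p])$.

The extension $F/K$ is totally and tamely ramified of degree $\operatorname{lcm}(e,\operatorname{ord}\gamma)$, which divides $p^2-1$. By Lemma \ref{lem:val}, all non-zero points of $E[p]$ have valuation $1/(p^2-1)$. Hence $[F:K]=p^2-1$, which gives the degree in the statement. If $\gamma^2$ is scalar, then $\operatorname{lcm}(e,\operatorname{ord}\gamma)$ divides $6(p-1)$, and so $p=5$.

The action on $E[p^2]$ embeds $W=\Gal(F'/F)$ in $\fg_1$, so $W$ is abelian. Let $t$ be a point of exact order $p^2$. It has valuation $1/(p^2(p^2-1))$, and its conjugates over $F$ are among the points $t\oplus u$ with $u\in E[p]$. So $F(t)/F$ is totally ramified of degree $p^2$, with uniformiser $t$. For $u\ne0$ we have
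\[
v\big((t\oplus u)-t\big)=v(u)=p^2v(t).
\]
Thus $\Gal(F(t)/F)$ has a single ramification jump, at $p^2-1$ in both the lower and the upper numbering. This number is the absolute ramification index of $F$.

By \cite[XV, \S2, Theorem 2]{serrelf}, the reciprocity map therefore sends $1+p\cO_F$ onto $\Gal(F(t)/F)$, and sends $1+p\mathfrak{m}_F$ to the identity. The fields $F(t)$ generate $F'$, so we obtain a homomorphism
\[
(1+p\cO_F)/(1+p\mathfrak{m}_F)\longrightarrow W\subseteq\fg_1
\]
whose image has at least $p^2$ elements. It is $I$-equivariant, where $I$ acts on the right by conjugation. The map $1+px\mapsto x$ identifies the left-hand side with the residue field, on which $I$ acts trivially. So the image lies in the centraliser $\F_p[\gamma]$ of $\gamma$, and equals it by counting.
\end{proof}

\section{Effective surjectivity by interpolation}\label{sec:eff}

\begin{theorem}\label{thm:eff}
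If $\Lambda>1$, then $\Lambda\le40\cdot2^r(h+2\log\Lambda)$.
\end{theorem}

Note that $\Lambda>1$ implies $\Lambda\ge11$. If $\Lambda<30|\tau|$, then Lemma \ref{lem:tau} gives $\Lambda<60h+150<80(h+2\log\Lambda)$. We may therefore assume $\Lambda\ge30|\tau|$.

Put $A=E\times E$ and $R=\prod_{p\in\cC}\cO_p/p^{n_p}$. The $R$-module $E[\Lambda]$ is free of rank one, and every point of exact order $\Lambda$ generates it. Let $P_1=1/\Lambda$ and $P_2=\tau/\Lambda$, and define
\[
\Gamma=\{(\alpha P_1,\alpha P_2):\alpha\in R\}\subset A.
\]
This group has order $\Lambda^2$. It is stable under the common kernel of the $\varepsilon_p$, so it is defined over a field $K$ of degree at most $2^r$. Finally, put
\[
a=\left\lfloor\frac{\Lambda|\tau|}{\sqrt2}\right\rfloor,\qquad b=\left\lfloor\frac{\Lambda}{\sqrt2\,|\tau|}\right\rfloor,\qquad \cL=\cO_E(a[0])\boxtimes\cO_E(b[0]),\qquad d=h^0(A,\cL)=ab.
\]
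As $\Lambda$ is odd, we have $\cL^2=2d<\Lambda^2$.

\subsection{The zero estimate}

\begin{lemma}\label{lem:zero}
No non-zero section of $\cL$ vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
Since $E$ has no CM, an elliptic subgroup of $A$ satisfies an equation $ux_1+vx_2=0$ with coprime integers $u,v$. The point $uP_1+vP_2$ has exact order $\Lambda$, so no non-zero $\alpha\in R$ kills it. Thus every elliptic subgroup meets $\Gamma$ trivially.

Suppose that a divisor $D\in|\cL|$ contains $\Gamma$. We claim that $|C\cap\Gamma|\le C\cdot\cL$ for every irreducible component $C$ of $D$. Summing over $C$ then gives the contradiction $\Lambda^2\le\cL^2$.

Every translate $D+x$ with $x\in\Gamma$ contains $\Gamma$. If one of them does not contain $C$, the claim follows by intersecting it with $C$. Otherwise $D$ contains the reduced union $D'$ of the $\Gamma$-translates of $C$. The divisor $D'$ is a pullback from $A/\Gamma$, so $\Lambda^2$ divides $D'^2$. Effective divisors on $A$ are nef, so
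\[
0\le C^2\le D'^2\le D^2<\Lambda^2.
\]
Hence $C^2=0$, and $C$ is a translate of an elliptic subgroup. Then $|C\cap\Gamma|\le1\le C\cdot\cL$.
\end{proof}

\subsection{The determinant}

The hermitian form of $\cL$ on $\C^2$ is $\langle z,z'\rangle=(az_1\overline{z_1'}+bz_2\overline{z_2'})/y$. Consider the period $\xi=(1,\tau)$, and put
\[
w=\langle\xi,\xi\rangle,\qquad B=(a+2y)(b+2y).
\]
From $\Lambda\ge30|\tau|\ge30$ we get
\[
d>\frac{\Lambda^2}2\Big(1-\frac{\sqrt2}{30}\Big)^2>0.45\Lambda^2,\qquad
w\le\frac{\sqrt2\Lambda|\tau|}{y}<\frac{5\Lambda}3,\qquad
B\le\Big(\frac\Lambda{\sqrt2}+2\Big)\Big(\frac\Lambda{\sqrt2}+2|\tau|^2\Big)<\frac{\Lambda^3}{16}.
\]
In particular $(d/\Lambda)^2-1>\Lambda^2/5$, and
\begin{equation}\label{eq:numbers}
d>4\pi^2,\qquad\sqrt B\,(1+\sqrt{5w})<\Lambda^2,\qquad\frac{\pi\left((d/\Lambda)^2-1\right)}{15w}>\frac{\pi\Lambda}{125}>\frac\Lambda{40}.
\end{equation}

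\begin{lemma}\label{lem:det}
Let $s_1,\dots,s_d$ be an orthonormal basis of $H^0(A_\C,\cL)$, let $x_1,\dots,x_d\in A(\C)$, and put $\delta=\|\det(s_i(x_k))\|$. Then $\delta^{1/d}\le\Lambda^2$. If all the $x_k$ lie in $\Gamma$, then $\delta^{1/d}\le\Lambda^2e^{-\Lambda/40}$.
\end{lemma}

\begin{proof}
Let $s$ be a section, with Appell--Humbert theta function $\theta$, and fix $x\in\C^2$. The entire function $\theta_x(z)=\theta(x+z)e^{-\pi\langle x,x\rangle/2-\pi\langle z,x\rangle}$ satisfies
\[
\|s(x+z)\|=|\theta_x(z)|\,e^{-\pi\langle z,z\rangle/2},\qquad
\theta_x(z+\xi)=e^{2\pi i\kappa}\,e^{\pi\langle z,\xi\rangle+\pi w/2}\,\theta_x(z),
\]
where $\kappa$ is a real number that depends on $x$ but not on $s$.

The polydisc $|z_1|,|z_2|<\frac12$ injects into $A(\C)$. Integrating over it and using the mean value inequality, we get
\[
\|s\|_{L^2}^2\ \ge\ |\theta_x(0)|^2\prod_{c=a,b}\frac{1-e^{-\pi c/(4y)}}{c}\ \ge\ \frac{\|s(x)\|^2}{B},
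\]
because $(1-e^{-u})^{-1}\le1+1/u$ for $u>0$. So evaluation at any point has norm at most $\sqrt B$. Hadamard's inequality gives the first bound.

Now put $f(t)=\theta_x(t\xi)e^{-\pi wt^2/2}$ for $t\in\C$. Then
\[
f(t+1)=e^{2\pi i\kappa}f(t),\qquad |f(t)|=\|s(x+t\xi)\|\,e^{\pi w(\operatorname{Im}t)^2}.
\]
Hence $f(t)=\sum_{m\in\kappa+\Z}c_{x,m}(s)e^{2\pi imt}$ for some linear forms $c_{x,m}$. Computing $c_{x,m}$ by integration along the line $\operatorname{Im}t=-m/w$ gives
\begin{equation}\label{eq:fourier}
\|c_{x,m}\|\le\sqrt B\,e^{-\pi m^2/w}.
\end{equation}

The point $\xi/\Lambda=(P_1,P_2)$ generates a subgroup of index $\Lambda$ in $\Gamma$. Choose one base point $x\in\C^2$ for each coset. Each $x_k\in\Gamma$ is then the image of $x+t\xi$ for a base point $x$ and a real $t$. Up to an isometry of the fibre, evaluation at $x_k$ is the form $\sum_me^{2\pi imt}c_{x,m}$, whose coefficients have modulus $1$.

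Expand the determinant multilinearly, choosing a frequency $m_k$ for each $x_k$. A term vanishes unless the points in each coset receive distinct frequencies. Now $l$ distinct elements of $\kappa+\Z$ have sum of squares at least $(l^3-l)/12$. There are $\Lambda$ cosets, so by convexity every non-zero term satisfies
\[
\sum_km_k^2\ \ge\ \frac d{12}\left((d/\Lambda)^2-1\right).
\]
By \eqref{eq:fourier} and Hadamard's inequality, the term has modulus at most $B^{d/2}\exp(-\frac\pi w\sum_km_k^2)$. We apply the lower bound above to four fifths of this exponent. We use the remaining fifth to sum over all choices, by means of $\sum_{m\in\kappa+\Z}e^{-\pi m^2/(5w)}\le1+\sqrt{5w}$. The result is
\[
\delta^{1/d}\le\sqrt B\,(1+\sqrt{5w})\exp\left(-\frac{\pi\left((d/\Lambda)^2-1\right)}{15w}\right),
\]
and \eqref{eq:numbers} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
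By Lemma \ref{lem:zero}, there are $x_1,\dots,x_d\in\Gamma$ such that no non-zero section of $\cL$ vanishes at all of them. Apply Theorem \ref{thm:bost} over a number field $F\subset\C$ that contains $K$ and over which these points are defined. Both $A$ and $\cL$ are defined over $\Q$, so the first bound of Lemma \ref{lem:det} applies to every $\delta_\sigma$. The second applies whenever $\sigma$ is the identity on $K$, which holds for a proportion at least $2^{-r}$ of the embeddings. Since $\Fheight(A)=2h$ and $d>4\pi^2$, we obtain
\[
-h\le2\log\Lambda-2^{-r}\frac{\Lambda}{40}.\qedhere
\]
\end{proof}

\section{$p$-adic indices}

\begin{theorem}\label{thm:padic}
Suppose that $j(E)$ is not exceptional. If $p\in\cC$ and $p\ge11$, then $s(G_p)\le p^{2n_p-1}$. For $p=2,3,5,7,13$ we have $s(G_p)\le c_p\,p^{2n_p}$, where
\[
c_2=2^9,\qquad c_3=3^4,\qquad c_5=5^2,\qquad c_7=7^2,\qquad c_{13}=1.
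\]
For every other prime, $G_p=\GL_2(\Z_p)$.
\end{theorem}

\begin{proof}
We go through the cases of Theorem \ref{thm:rszb}. Cases 1 and 2 are covered by Theorem \ref{thm:zywina}(1).

In case 4, the space $\fg_1$ contains a non-scalar matrix $X$, by Lemma \ref{lem:ord} or Proposition \ref{prop:ram}. The plane $V$ is irreducible under $G(7)$, so the elements $gXg^{-1}-X\in\fs_1$, for $g\in G(7)$, span $V$. Then $\fs_2\supseteq V+[V,V]=\mathfrak{sl}_2(\F_7)$, and \eqref{eq:filtration} gives $s(G_7)\le7^2$.

It remains to treat $p\in\cC$. By Lemma \ref{lem:ord}, $E$ is potentially supersingular at $p$. We check the hypotheses of Proposition \ref{prop:group}, whose integer $n$ is at most $n_p$. Let $c\in G_p$ be the image of complex conjugation. It acts on $\cO_p/p^{n_p}$ by $x\mapsto\bar x$.

Suppose that $p\ge5$, and take $\gamma$ from Proposition \ref{prop:ram}. If $p\ge7$, then $\gamma^2$ is non-scalar, so $\gamma\in\ft$. If $p=5$, then $\gamma\in\fg_1\subseteq\ft$, because $n_5\ge2$. In both cases $\ft=\F_p[\gamma]\subseteq\fg_1$, and taking commutators with $c$ gives $\ft_0\subseteq\fs_1$. Proposition \ref{prop:group}, with $m=1$ and a lift of $\gamma$, gives $s(G_p)\le p^{2n_p-1}$ for $p\ge7$ and $s(G_5)\le5^{2n_5}$.

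Suppose that $p=3$. By Lemma \ref{lem:val}, some point of $E[27]$ has a valuation with denominator divisible by $81$. As $e\mid12$, it follows that $27$ divides $[L(E[27]):L]$, and hence $|G(27)|$. The Sylow $3$-subgroup of $C_{ns}^+(27)$ is $1+3\cO_3$ modulo $27$, and it contains only $9$ scalars. So $G(27)$ contains a non-scalar element $g$ of this subgroup. Then $cgc^{-1}g^{-1}=\bar g/g\ne1$, which shows that $\ft_0\subseteq\fs_2$.

If $G(3)\cap\ft$ consisted of scalars, then $G(3)$ would preserve an eigenline of $c$, and $E$ would have a rational $3$-isogeny. The last assertion of Theorem \ref{thm:rszb} excludes this, since $C_{ns}^+(27)$ has index $243$. So Proposition \ref{prop:group} applies with $m=2$, and gives $s(G_3)\le3^{2n_3+2}$.
\end{proof}

\section{Bounds on the adelic index}

\subsection{Entanglement}

\begin{theorem}\label{thm:index}
Let $\beta$ be the number of primes $p\ge11$ in $\cC$ that divide $N$. Then
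\[
\Ind(E)<2.4\cdot10^{14}\cdot6^\beta\Lambda^2.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:zywina}(2) we may assume that $j(E)$ is not exceptional. Put $S=G\cap\SL_2(\widehat\Z)$. The character $\det\rho_E$ is cyclotomic, so $\Ind(E)=[\SL_2(\widehat\Z):S]$, and $S=[G,G]$ by the Kronecker--Weber theorem. In particular $S$ projects onto each $[G_p,G_p]$.

Let $\mathcal{P}=\{2,3,5,7,13\}\cup\cC$. For $p\notin\mathcal{P}$ we have $p>5$ and $G_p=\GL_2(\Z_p)$, so $S$ contains the factor $\SL_2(\Z_p)$ by \cite[IV, \S3.4, Lemma 5]{serre68}. Hence, for $k$ large, $\Ind(E)$ is the index of the image $\bar S$ of $S$ in $\prod_{p\in\mathcal{P}}\SL_2(\Z/p^k\Z)$. This product has order $\prod_{p\in\mathcal{P}}p^{3k-2}(p^2-1)$.

Let $p\in\cC$ with $p\ge11$. Since $E$ has good reduction over $L$, the absolute Galois group of $L$ acts trivially on $T_qE$ for all $q\ne p$. Its image in $G$ therefore lies in the factor $\GL_2(\Z_p)$. By Proposition \ref{prop:ram}, this image is an extension of a cyclic group of order $(p^2-1)/e_p$ by a pro-$p$ group. So it contains a cyclic subgroup of that order, on which the determinant takes at most $p-1$ values. The kernel is a subgroup $U_p\subseteq S$, supported at $p$, whose order $u_p$ is prime to $p$ and at least $(p+1)/e_p$. For the other $p\in\mathcal{P}$ put $U_p=1$ and $u_p=1$.

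The group $\bar S$ contains $\prod U_p$. For each $p\in\mathcal{P}$, its projection to $\SL_2(\Z/p^k\Z)$ kills $\prod_{q\ne p}U_q$ and has image of order divisible by $p^{3k-2}/s(G_p)$. Comparing one prime at a time, we see that $|\bar S|$ is divisible by $\prod_{p\in\mathcal{P}}u_p\,p^{3k-2}/s(G_p)$. Hence
\[
\Ind(E)\le\prod_{p\in\mathcal{P}}\frac{(p^2-1)\,s(G_p)}{u_p}.
\]
By Theorem \ref{thm:padic}, the factor at a prime $p\ge11$ of $\cC$ is at most $e_p\,p^{2n_p}$. Here $e_p\le6$, and $e_p=1$ if $p\nmid N$. The other factors are at most $(p^2-1)c_p\,p^{2n_p}$. Finally,
\[
\prod_{p=2,3,5,7,13}(p^2-1)c_p=1536\cdot648\cdot600\cdot2352\cdot168<2.4\cdot10^{14}.\qedhere
\]
\end{proof}

\subsection{Bounds in terms of the Faltings height}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1 and 2]
If $\Lambda=1$, both parts follow from Theorem \ref{thm:index}. Assume $\Lambda>1$ and put $x=\Lambda^{3/4}$. Every factor $p^{n_p}$ of $\Lambda$ exceeds $16$, except possibly for the factors $11$ and $13$. Therefore
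\[
2^r\le4\cdot143^{-1/4}\Lambda^{1/4}<1.16\,\Lambda^{1/4},\qquad\text{and so}\qquad6^\beta\le8^r<1.57\,x.
\]
Theorem \ref{thm:eff} now gives $x\le46.4\,(h+\frac83\log x)$. Since $\log x\le x/1000+5.91$, we get $x<53(h+16)$. By Theorem \ref{thm:index},
\[
\Ind(E)<2.4\cdot10^{14}\cdot1.57\cdot x^{11/3}<10^{21}(h+16)^{11/3}.
\]

Now let $h\ge10^4$. Then $\Lambda<(53(h+16))^{4/3}<h^2$. Robin's inequality $\omega(n)\le1.39\log n/\log\log n$, valid for $n\ge3$ \cite[Th\'eor\`eme 11]{robin}, gives $r\le2.78\log h/\log\log h$. Since $2.78\log24<9$, Theorems \ref{thm:index} and \ref{thm:eff} yield
\[
\Ind(E)<2.4\cdot10^{14}\cdot1600\cdot24^r(h+4\log h)^2<4\cdot10^{17}\,h^{2+9/\log\log h}.\qedhere
\]
\end{proof}

\subsection{Bounds in terms of the conductor}

Let $\sum a_nq^n$ be the newform attached to $E$ \cite{bcdt}.

\begin{lemma}\label{lem:cong}
Let $p\in\cC$. Then $\varepsilon_p$ is unramified outside $N$, and $p^{n_p}\mid a_\ell$ for every prime $\ell\nmid N$ with $\varepsilon_p(\ell)=-1$.
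\end{lemma}

\begin{proof}
For $\ell\nmid pN$, the module $E[p^{n_p}]$ is unramified at $\ell$. If $\varepsilon_p(\ell)=-1$, Frobenius acts on it through $\cO_pJ$, and so has trace zero.

Now let $\ell=p\nmid N$. The reduction is supersingular by Lemma \ref{lem:ord}, so the image of inertia in $G(p)$ is cyclic of order $p^2-1$ \cite[Proposition 12]{serre72}. A generator has non-scalar square, hence lies in $\ft$. Thus $\varepsilon_p$ is unramified at $p$, and the twist $E'$ of $E$ by $\varepsilon_p$ has good reduction there.

Multiplication by a unit of $\cO_p$ of trace zero gives an isomorphism of Galois modules $E[p^{n_p}]\cong E'[p^{n_p}]$. As $p$ is odd, it extends to the finite flat group schemes over $\Z_p$ \cite[Corollaire 3.3.6]{raynaud}. Comparing the traces of Frobenius on the Dieudonn\'e modules of their special fibres gives $a_p\equiv\varepsilon_p(p)a_p\pmod{p^{n_p}}$.
\end{proof}

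Let $X$ be the group of Dirichlet characters of order at most $2$ that are unramified outside $N$. It has order $2^k$, where $k=\omega(N)$ if $N$ is odd and $k=\omega(N)+1$ if $N$ is even. Put $M=\prod_{\ell\mid N}\ell^{m_\ell}$, with $m_2=8$, $m_3=5$, and $m_\ell=2$ for $\ell\ge5$.

\begin{proposition}\label{prop:cond}
We have $\displaystyle\Lambda^2\le4^k\cdot\frac M6\prod_{\ell\mid N}\Big(1+\frac1\ell\Big)$.
\end{proposition}

\begin{proof}
For $\chi\in X$, put $f_\chi=\sum_{(n,N)=1}\chi(n)a_nq^n$. This is the newform of the twist of $E$ by $\chi$, with its Euler factors at the primes $\ell\mid N$ removed. The twist has conductor dividing $M$, and removing a non-trivial Euler factor at $\ell$ makes the exponent of $\ell$ in the level equal to $2$. So $f_\chi\in S_2(\Gamma_0(M))$.

Consider the average
\[
g=\frac1{|X|}\sum_{\chi\in X}\chi(-1)f_\chi=\sum_{n\in\mathcal{N}}a_nq^n,
\]
where $\mathcal{N}$ is the set of $n$ prime to $N$ such that $\chi(n)=\chi(-1)$ for all $\chi\in X$. This set contains every prime $\ell\equiv-1\pmod{4N}$. The primes with $a_\ell=0$ have density zero, as $E$ has no CM \cite[\S8]{serre81}. So $g\ne0$, and the valence formula gives an $n\in\mathcal{N}$ with
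\[
a_n\ne0\qquad\text{and}\qquad n\le\frac M6\prod_{\ell\mid N}\Big(1+\frac1\ell\Big).
\]
If a prime $\ell$ divides $n$ to an odd power, then $a_\ell\mid a_n$ by the Hecke relations, so $a_\ell\ne0$. The dual of $X$ has dimension $k$ over $\F_2$. We can therefore choose at most $k$ of these primes whose product $n'$ still lies in $\mathcal{N}$.

Each $\varepsilon_p$ is an odd character in $X$, so $\varepsilon_p(\ell)=-1$ for some $\ell\mid n'$. By Lemma \ref{lem:cong}, $\Lambda$ divides the non-zero integer $a_{n'}=\prod_{\ell\mid n'}a_\ell$. Hasse's bound gives $|a_{n'}|\le2^k\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
We have $M/6\le288N^2$. Consider the contribution of each $\ell\mid N$ to $6^\beta4^k\prod_{\ell\mid N}(1+1/\ell)$. It is $24$ for $\ell=2$, at most $16/3$ for $\ell=3,5,7$, and at most $24\cdot\frac{12}{11}<27$ for $\ell\ge11$. So Theorem \ref{thm:index} and Proposition \ref{prop:cond} give
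\[
\Ind(E)<2.4\cdot10^{14}\cdot288\cdot27^{\omega(N)}N^2<7\cdot10^{16}\cdot27^{\omega(N)}N^2.
\]
If $N\ge5$ is prime, then $\Lambda^2\le\frac23N(N+1)<N^2$. Hence $N\nmid\Lambda$ and $\beta=0$, so $\Ind(E)<2.4\cdot10^{14}N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:furio}]
Part 1 follows from Theorem \ref{thm:main}(1). Theorem \ref{thm:main}(2) gives $\Ind(E)<h^{3+9/\log\log h}$ for $h\ge4\cdot10^{17}$, which is part 2.

For part 3, recall that $N>1$. If $\omega(N)\ge2$, then $N\ge6$. Since $51^3=27\cdot17^3$, the bound to be proved is then at least
\[
2488320\cdot17^6\cdot6^4\cdot27^{\omega(N)}N^2>7\cdot10^{16}\cdot27^{\omega(N)}N^2.
\]
If $N$ is a prime greater than $200$, then $(1+\log\log N)^{3/2}>4$, and the bound is at least
\[
2488320\cdot51^3\cdot4\cdot200\cdot N^2>2.4\cdot10^{14}N^2.
\]
In both cases we conclude by Theorem \ref{thm:main}(3). If $N$ is a prime smaller than $200$, then $E$ has conductor at most $M<40000$, and $\Ind(E)\le2736$ by Theorem \ref{thm:zywina}(2).
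\end{proof}

\end{document}
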